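\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\univ}{\operatorname{univ}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\newtheorem{problem}[conjecture]{Problem}
\theoremstyle{definition}
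\newtheorem{definition}{Definition}

\title{Vertex-minor universality of dense and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A graph $G$ is \emph{$k$-vertex-minor universal} if every graph on every set of $k$ of its vertices can be obtained from $G$ by local complementations and vertex deletions. We show that the least order of such a graph is $(1+o(1))k^2/(2\log_2 3)$. This matches the counting bound of Claudet, Mhalla, and Perdrix, which the best previous upper bound exceeded by a factor of about $3.8$. We also show that the least number of edges is $\Theta(k^3)$. Ascoli, Frederickson, Frederickson, McFarland, and Post conjectured that $G(n,p)$ is $\Omega(p\sqrt n)$-vertex-minor universal whenever $\omega(1/\sqrt n)=p\leq 1/2$. We prove that throughout this range it is in fact $k$-vertex-minor universal for $k=(1-o(1))\sqrt{2n\log_2 3}$, which is asymptotically the largest value possible for any $n$-vertex graph. For smaller $p$, down to a constant multiple of $(\log n)/n$, the largest such $k$ has order $np$. The lower bounds on $k$ hold for a random perturbation of an arbitrary graph.
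\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs considered here are finite and simple, and $\log$ denotes the binary logarithm. The \emph{local complementation} at a vertex $v$ of a graph $G$ replaces the subgraph induced on the neighbourhood $N(v)$ by its complement. A graph $H$ with $V(H)\subseteq V(G)$ is a \emph{vertex-minor} of $G$ if some sequence of local complementations and vertex deletions turns $G$ into $H$. Here $H$ must be obtained exactly, and not just up to isomorphism. A graph $G$ with at least $k$ vertices is \emph{$k$-vertex-minor universal}, or \emph{$k$-universal} for short, if for every set $U\subseteq V(G)$ of size $k$, every graph on $U$ is a vertex-minor of $G$. A $k$-universal graph is also $j$-universal for all $j\leq k$, and we write $\univ(G)$ for the largest $k$ such that $G$ is $k$-universal.

Vertex-minors go back to the work of Bouchet~\cite{bouchet}; see~\cite{kimoum} for a survey. Universality was introduced by Claudet, Mhalla, and Perdrix~\cite{cmp}, following work of Bravyi, Sharma, Szegedy, and de Wolf~\cite{bravyi} on quantum networks. If $n$ parties each hold one qubit of the graph state of a $k$-universal graph, then local operations and classical communication suffice to prepare any stabiliser state on any $k$ of the qubits~\cite{cautres}. The basic questions are how small a $k$-universal graph can be, and when a random graph is $k$-universal. We answer the first asymptotically, and the second up to a constant factor in the edge probability.

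\subsection{The extremal problem}\label{subsec:intro_extremal}

Let $n_k$ be the least order of a $k$-universal graph. There are essentially only three ways of removing a given vertex when passing to a vertex-minor~\cite{bouchet}, while there are $2^{\binom k2}$ graphs to be obtained. A count of this kind led Claudet, Mhalla, and Perdrix~\cite{cmp} to the bound
\begin{equation}\label{eq:counting}
n_k\geq \frac{(k-2)^2}{2\log 3}\qquad (k\geq 2),
\end{equation}
in which the constant is $1/(2\log 3)\approx 0.315$. They also proved that $n_k=O(k^4\log k)$. Cautr\`es, Claudet, Mhalla, Perdrix, Savin, and Thomass\'e~\cite{cautres} improved this to $(2+o(1))k^2$, using an unbalanced random bipartite graph with $\Theta(k^3\log k)$ edges. Most recently, Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{ascoli} used the uniformly random graph to lower the constant from $2$ to $1/(2\log(4/3))\approx 1.205$. We close the remaining gap, and we do so with graphs that are as sparse as possible up to a constant factor.

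\begin{theorem}\label{thm:extremal}
We have
\[n_k=(1+o(1))\frac{k^2}{2\log 3}.\]
Moreover, for every $\eps>0$ and all sufficiently large $k$, there is a $k$-universal graph with at most $(1+\eps)k^2/(2\log 3)$ vertices and maximum degree $O_\eps(k)$. The least number of edges in a $k$-universal graph is $\Theta(k^3)$.
\end{theorem}

\subsection{Random graphs}\label{subsec:intro_random}

Having shown that $\univ(G(n,1/2))=\Theta(\sqrt n)$ with high probability, the authors of~\cite{ascoli} made the following conjecture about other densities.

\begin{conjecture}[\cite{ascoli}]\label{conj:random}
If $\omega(1/\sqrt n)=p\leq 1/2$, then with high probability $G(n,p)$ and $G(n,1-p)$ are $\Omega(p\sqrt n)$-universal.
\end{conjecture}

Chao and Xu~\cite{chaoxu} proved this for $p=\Omega((\log n)/\sqrt n)$. We prove it in full, and we show that the factor $p$ is not needed. In the whole range of the conjecture, the random graph asymptotically attains the limit that~\eqref{eq:counting} imposes on all graphs. We also find the order of magnitude below this range.

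\begin{theorem}\label{thm:random}
There is a constant $C_0$ with the following property. Let $C_0(\log n)/n\leq p\leq 1/2$, and let $G$ be distributed as $G(n,p)$ or as $G(n,1-p)$. Then with high probability
\[\univ(G)=\Theta\big(\min\{np,\sqrt n\}\big).\]
If in addition $p\sqrt n\to\infty$, then with high probability $\univ(G)=(1+o(1))\sqrt{2n\log 3}$.
\end{theorem}

For example, when $p=(\log n)/\sqrt n$, the conjectured lower bound has order $\log n$ and the true value has order $\sqrt n$.

\subsection{Perturbed graphs}\label{subsec:intro_perturbed}

Both theorems come from a single result. For $0<p\leq 1/2$, call a random graph \emph{$p$-random} if its edges appear independently, each with a probability in $[p,1-p]$. These probabilities may differ from pair to pair. Examples are $G(n,p)$, $G(n,1-p)$, and the graph obtained from any fixed graph by changing the adjacency of each pair independently with probability $p$.

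\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that the following holds. If $k\geq 1$ and $p\leq 1/2$ satisfy
\[n\geq (1+\eps)\frac{k^2}{2\log 3}\qquad\text{and}\qquad np\geq C\max\{k,\log n\},\]
then a $p$-random graph on $n$ vertices is $k$-universal with probability tending to $1$ as $n\to\infty$, uniformly in $k$, $p$, and the edge probabilities.
\end{theorem}

In particular, every graph is close to one which is almost as universal as possible.

\begin{corollary}\label{cor:perturb}
For every $\eps>0$ and all sufficiently large $n$, every $n$-vertex graph can be turned into a graph $G$ with $\univ(G)\geq (1-\eps)\sqrt{2n\log 3}$ by adding or deleting $O_\eps(\sqrt n)$ edges at each vertex.
\end{corollary}

\subsection{Outline of the paper}\label{subsec:outline}

Our approach comes from the work of Alon, Powierski, Savery, Scott, and Wilmer~\cite{apssw} on inversions in tournaments. They regard the reversal of all edges inside a set as the addition of a rank-one matrix over $\F_2$, with the diagonal left free. They then follow the nullity of a random symmetric matrix as its rows are exposed, using the fact that it rises by at most one at each step and is unlikely to rise at all once it is large. This gives probabilities small enough for a union bound over all targets. A local complementation is also a rank-one addition, and we apply the same row-by-row analysis to the common solution space of two linear systems. In~\cite{apssw} the conclusion is that every target is missed, whereas here it is that every target is hit.

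As in~\cite{ascoli}, we show that a target is hit by a second moment argument, in which the removed vertices drive a random walk on the graphs on $U$. However, Chebyshev's inequality by itself cannot beat the number of targets when $n$ is close to~\eqref{eq:counting}. For sparse graphs, even the chance of an isolated vertex in $U$ is too large. We therefore use nearly all of the vertices to build a \emph{pool} of about $3^n$ ways of removing them, without reference to the target. The other vertices are split into blocks of size $O(k)$, and each block gives an independent attempt to hit the target from the \emph{same} pool. To handle sparse graphs, we make all members of the pool agree on a small set of vertices. This forces the vectors of interest to have linear weight.

Section~\ref{sec:prelims} sets up the linear algebra and collects two probabilistic estimates. In Section~\ref{sec:consequences} we deduce Theorems~\ref{thm:extremal} and~\ref{thm:random} and Corollary~\ref{cor:perturb} from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} contains some open problems.

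\section{Notation and preliminaries}\label{sec:prelims}

Vectors and matrices are over $\F_2$ and are indexed by vertices. The \emph{weight} $\abs z$ of a vector $z$ is the size of its support $\supp z$. We write $Q[X,Y]$ for the submatrix of $Q$ with rows $X$ and columns $Y$, and $Q[X]=Q[X,X]$. A symmetric matrix \emph{represents} a graph if it agrees with the adjacency matrix of that graph off the diagonal. Thus adding $bb^\top$ to a matrix complements the represented graph inside $\supp b$.

Suppose that $Q$ is symmetric and $Q[P]$ is invertible, and let $P^c$ be the set of remaining indices. The \emph{Schur complement} of $P$ is
\[Q/P=Q[P^c]+Q[P^c,P]\,Q[P]^{-1}Q[P,P^c].\]
We use the standard fact that, for $P'\supseteq P$, the matrix $Q[P']$ is invertible if and only if $(Q/P)[P'\setminus P]$ is, and that in this case $Q/P'=(Q/P)/(P'\setminus P)$.

For the rest of this section, $G$ is a graph with vertex set $V$ and adjacency matrix $A$, and $U\subseteq V$ is a set of size $k$. The next definition is a matrix form of Bouchet's three ways of removing a vertex.

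\begin{definition}\label{def:pattern}
A \emph{pattern} on a set $W\subseteq V\setminus U$ is a map $t\colon W\to\{0,1,*\}$. Let $P=P(t)$ be the set of $w\in W$ with $t(w)\neq *$, and let $M(t)$ be obtained from $A[P]$ by putting $t(w)$ in the diagonal position $(w,w)$ for each $w\in P$. The \emph{solution space} of $t$ is
\[K(t)=\big\{z\in\F_2^V:\ \supp z\subseteq U\cup P\text{ and }(Az)(w)=t(w)z(w)\text{ for all }w\in P\big\}.\]
We call $t$ \emph{regular} if $M(t)$ is invertible (which includes the case $P=\emptyset$), and we then put
\[S(t)=A[U]+A[U,P]\,M(t)^{-1}A[P,U].\]
\end{definition}

All of these objects depend only on $t$ and $G[U\cup W]$. If $z$ has restrictions $x$ and $y$ to $U$ and $P$, then the equations defining $K(t)$ read $M(t)y=A[P,U]x$. So the nullity of $M(t)$ is at most $\dim K(t)$. If $t$ is regular, then $\dim K(t)=k$, and $K(t)$ has a basis $(z_u(t):u\in U)$ in which $z_u(t)$ restricts on $U$ to the indicator vector of $u$.

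\begin{lemma}\label{lem:minor}
If $t$ is a regular pattern on $W$, then $S(t)$ represents a vertex-minor of $G[U\cup W]$.
\end{lemma}
\begin{proof}
After deleting the vertices $w$ with $t(w)=*$, it is enough to prove the following: if $Q$ represents a graph $F$ and $Q[P]$ is invertible, then $Q/P$ represents a vertex-minor of $F$. By induction on $\abs P$, it suffices to do this for some non-empty subset of $P$ whose principal submatrix is invertible. Write $q_v$ for the column of $Q$ at $v$, restricted to the vertices outside this subset.

If $Q_{vv}=1$ for some $v\in P$, then passing to $Q/\{v\}$ adds $q_vq_v^\top$ and deletes $v$. This is the effect of a local complementation at $v$ followed by the deletion of $v$. Otherwise there are $v,w\in P$ with $Q_{vw}=1$ and $Q_{vv}=Q_{ww}=0$, and passing to $Q/\{v,w\}$ adds $q_vq_w^\top+q_wq_v^\top$. On the vertices other than $v$ and $w$, local complementations at $v$, $w$, and $v$ in turn add
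\[q_vq_v^\top+(q_v+q_w)(q_v+q_w)^\top+q_wq_w^\top,\]
which is the same matrix.
\end{proof}

The freedom in the diagonal allows us to extend a regular pattern one vertex at a time.

\begin{lemma}\label{lem:extend}
Let $t$ be a regular pattern on $W$ and let $v\in V\setminus(U\cup W)$. Exactly one of the two extensions of $t$ that give $v$ a value in $\{0,1\}$ is regular. Call it $t^v$, and define $b\in\F_2^U$ by $b(u)=(Az_u(t))(v)$. Then $S(t^v)=S(t)+bb^\top$. Moreover, every $z\in K(t^v)$ with $z(v)=0$ lies in $K(t)$.
\end{lemma}
\begin{proof}
Let $P=P(t)$, and let $Q$ be $A[U\cup P\cup\{v\}]$ with diagonal entries given by $t$ on $P$ and by $x\in\F_2$ at $v$. Then
\[Q/P=\begin{pmatrix}S(t)&b\\ b^\top&x+c\end{pmatrix},\qquad\text{where } c=A[v,P]\,M(t)^{-1}A[P,v].\]
The extension is regular exactly when $x+c=1$, and taking the Schur complement of $\{v\}$ then gives $S(t)+bb^\top$. The last assertion is immediate from the definition of $K(t)$.
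\end{proof}

For two patterns $t,t'$ on the same set, we write
\[\Delta(t,t')=\{w:t(w)\neq t'(w)\},\qquad \Gamma(t,t')=\{w:t(w)=t'(w)\neq *\},\]
and $f(t,t')=\dim(K(t)\cap K(t'))$.

\begin{observation}\label{obs:common}
If $z\in K(t)\cap K(t')$, then $\supp z\subseteq U\cup\Gamma(t,t')$, and $(Az)(w)=0$ for all $w\in\Delta(t,t')$.
\end{observation}

Indeed, the values $0$, $1$, and $*$ at $w$ confine the pair $(z(w),(Az)(w))$ to the three different one-dimensional subspaces of $\F_2^2$, and any two of these meet only in zero.

We finish with two probabilistic estimates. The first is standard, and its second part is usually credited to Odlyzko~\cite{odlyzko}.

\begin{lemma}\label{lem:vector}
Let $a$ be a random vector with independent coordinates, each equal to $1$ with a probability in $[p,1-p]$.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item Let $Z$ be an $r$-dimensional subspace whose non-zero vectors have weight at least $x$. Then the map $z\mapsto a\cdot z$ equals any given linear functional on $Z$ with probability within $e^{-2px}$ of $2^{-r}$.
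\item The vector $a$ lies in any given subspace of codimension $c$ with probability at most $(1-p)^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a functional $\psi$, the probability in (i) is $2^{-r}\sum_{z\in Z}(-1)^{\psi(z)}\bE(-1)^{a\cdot z}$. The zero vector contributes $1$ to the sum, and for every other $z$ we have $\abs{\bE(-1)^{a\cdot z}}\leq(1-2p)^{\abs z}\leq e^{-2px}$. For (ii), note that on the subspace some $c$ coordinates are functions of the others.
\end{proof}

The second estimate says that $O(k)$ random rank-one matrices reach every graph on $U$. A sharper form appears in~\cite{ascoli}. The underlying walk is the inversion walk proposed in~\cite{apssw}, whose cutoff was established by Ai~\cite{ai}.

\begin{lemma}\label{lem:walk}
Let $\ell=4k+4$, and let $\beta_1,\dots,\beta_\ell\in\F_2^U$ be independent and uniformly random. Then $\sum_i\beta_i\beta_i^\top$ represents any given graph on $U$ with probability at least $2^{-\binom k2-1}$.
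\end{lemma}
\begin{proof}
For a graph $F$ on $U$ with adjacency matrix $A_F$, let $q_F(x)=\sum_{uv\in E(F)}x(u)x(v)$ and $\lambda_F=\bE_x(-1)^{q_F(x)}$, where $x\in\F_2^U$ is uniform. By Fourier inversion, the probability in question is $2^{-\binom k2}\sum_F\pm\lambda_F^\ell$, and the edgeless graph contributes $+1$ to the sum. Since $q_F(x+y)+q_F(x)=q_F(y)+x^\top A_Fy$, we have
\[\lambda_F^2=\bE_y\Big[(-1)^{q_F(y)}\,\bE_x(-1)^{x^\top A_Fy}\Big]\leq\bP(A_Fy=0)=2^{-\rk A_F}.\]
At most $2^{2kr}$ matrices of order $k$ have rank $r$. So the other graphs contribute at most $\sum_{r\geq1}2^{2kr-r\ell/2}=1/3$ in absolute value.
\end{proof}

\section{Consequences of the main theorem}\label{sec:consequences}

Besides~\eqref{eq:counting}, we need one local obstruction to universality, of a type already considered in~\cite{cmp}. The \emph{cut-rank} of a set $X\subseteq V(G)$ is the rank of $A[X,V(G)\setminus X]$. It is unchanged by local complementation (see~\cite{oum}), and it cannot increase when a vertex outside $X$ is deleted.

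\begin{prop}\label{prop:cut}
If some set $X\subseteq V(G)$ has cut-rank less than $\abs X$, then $\univ(G)<2\abs X$.
\end{prop}
\begin{proof}
Otherwise $G$ has as a vertex-minor a perfect matching between $X$ and some disjoint set of the same size. In this matching $X$ has cut-rank $\abs X$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $n=\lceil(1+\eps/2)k^2/(2\log3)\rceil$ and $p=Ck/n$, where $C$ is the constant given by Theorem~\ref{thm:main} for $\eps/2$. For large $k$ we have $\log n\leq k$ and $p\leq1/2$. So with high probability $G(n,p)$ is $k$-universal and, by Chernoff's bound, has maximum degree at most $2Ck$. Together with~\eqref{eq:counting}, this proves the first two assertions and shows that $O(k^3)$ edges suffice.

For any vertex $v$, Proposition~\ref{prop:cut} applies to $X=N(v)\cup\{v\}$, since the row of $v$ vanishes outside $X$. Hence a $k$-universal graph has minimum degree at least $(k-1)/2$, and by~\eqref{eq:counting} it has $\Omega(k^3)$ edges.
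\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random} and Corollary~\ref{cor:perturb}]
By~\eqref{eq:counting}, every $n$-vertex graph satisfies $\univ(G)\leq\sqrt{2n\log3}+2$. Now fix two vertices $u$ and $v$ of the random graph, and let $X$ consist of $u$, $v$, and all vertices adjacent to exactly one of them. The rows of $u$ and $v$ agree outside $X$. Also $\abs X-2$ is binomial with mean at most $2np$. So Proposition~\ref{prop:cut} gives $\univ(G)\leq7np$ with high probability.

For the lower bounds, let $C_0$ be the constant given by Theorem~\ref{thm:main} for $\eps=1$, and apply that theorem with $k=\lfloor\min\{np/C_0,\sqrt n\}\rfloor$. If $p\sqrt n\to\infty$, then for each fixed $\eps\in(0,1)$ we may instead apply it with $k=\lceil(1-\eps)\sqrt{2n\log3}\,\rceil$. This proves Theorem~\ref{thm:random}.

For the corollary, take the latter value of $k$ and change the adjacency of each pair in the given graph with probability $p=Ck/n$. With high probability the result is $k$-universal and at most $2Ck$ pairs have been changed at each vertex.
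\end{proof}

\section{Universality of $p$-random graphs}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}. We first state three lemmas and deduce the theorem from them, and we then prove the lemmas in turn.

We may assume that $\eps\leq1$. Let $h$ be the binary entropy function and put $\varphi(x)=h(x)+x$. For $0<x\leq1/2$, the number of patterns that differ from a given pattern in at most $xn$ places is at most
\begin{equation}\label{eq:ball}
\sum_{i\leq xn}\binom ni2^i\leq2^{\varphi(x)n}.
\end{equation}
Choose $\delta,\alpha,\gamma\in(0,1/8)$ in this order so that
\begin{equation}\label{eq:constants}
2\varphi(\delta)+6\delta\leq\frac\eps2,\qquad 4\alpha+2\varphi(4\alpha)\leq\frac\delta4,\qquad \gamma\leq\frac\alpha4,\qquad h(\gamma)\leq\frac\alpha{48}.
\end{equation}
We take $C$ large in terms of these constants, and we assume throughout that $n$ is large. Let $G$ be a $p$-random graph on a set $V$ of size $n$, let $A$ be its adjacency matrix, and write $d=np$ and $\ell=4k+4$. The hypotheses give
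\begin{equation}\label{eq:hyp}
k\leq2\sqrt n,\qquad\binom k2\leq\Big(1-\frac\eps2\Big)n\log3,\qquad C\max\{k,\log n\}\leq d\leq\frac n2.
\end{equation}

Fix a set $W^*\subseteq V$ of size $\lfloor\alpha n\rfloor$. For each $U\subseteq V$ of size $k$, fix a partition
\[V\setminus U=W_0\cup W_1\cup R_1\cup\dots\cup R_\tau,\]
where $W_0=W^*\setminus U$, $\tau=\lfloor\delta n/\ell\rfloor$, and each \emph{block} $R_s$ has size $\ell$. These choices do not depend on $G$. Write $W=W_0\cup W_1$ and $m=\abs{W_1}$, and note that $m\geq(1-3\delta)n$. The following notions all refer to the given set $U$.

A vector is \emph{heavy} if its weight exceeds $\gamma n$, and a subspace is \emph{heavy} if all of its non-zero vectors are. A set $V'$ with $U\cup W\subseteq V'\subseteq V$ is \emph{sound} if every non-zero vector $z$ that is supported in $V'$ and satisfies
\[(Az)(w)=0\quad\text{for all }w\in W_0\setminus\supp z\]
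is heavy. Whether $V'$ is sound depends only on $G[V']$, and if $V$ is sound then so is every such $V'$. A pattern has \emph{core} $c\in\{0,1\}^{W_0}$ if it restricts to $c$ on $W_0$. If two patterns $t,t'$ have core $c$, then every $z\in K(t)+K(t')$ satisfies $(Az)(w)=c(w)z(w)$ for all $w\in W_0$. This gives the following.

\begin{observation}\label{obs:heavy}
If $V'$ is sound and $t,t'$ are patterns on $V'\setminus U$ with a common core, then $K(t)+K(t')$ is heavy.
\end{observation}

An ordered pair $(t,t')$ of patterns on $W$ is \emph{far} if $\abs{\Delta(t,t')}>\delta n$, and \emph{near} otherwise.

\begin{definition}\label{def:pool}
A \emph{pool} for $U$ is a set $\cP$ of regular patterns on $W$, all with the same core, such that
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item $\log\abs\cP\geq\binom k2+\varphi(\delta)n+\delta n/2+1$, and
\item $\sum\big(2^{\ell f(t,t')}-1\big)\leq2^{-\delta n/2}\abs\cP^2$, where the sum is over the far pairs $(t,t')\in\cP^2$.
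\end{enumerate}
\end{definition}

Whether $U$ has a pool depends only on $G[U\cup W]$. We can now state the three lemmas.

\begin{lemma}\label{lem:sound}
With probability tending to $1$, the set $V$ is sound for every choice of $U$.
\end{lemma}

\begin{lemma}\label{lem:pool}
For each $U$, the probability that $U\cup W$ is sound but $U$ has no pool is at most $2^{-\alpha n/2}$.
\end{lemma}

\begin{lemma}\label{lem:trial}
Fix $U$, a graph $H$ on $U$, and a block $R$. Condition on any outcome of $G[U\cup W]$ for which $U$ has a pool. Then the probability that $U\cup W\cup R$ is sound but $H$ is not a vertex-minor of $G[U\cup W\cup R]$ is at most $e^{-\gamma d/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k\leq2\sqrt n$, we have $n^k2^{-\alpha n/2}\to0$. So by Lemmas~\ref{lem:sound} and~\ref{lem:pool}, with probability tending to $1$ the set $V$ is sound for every $U$ and every $U$ has a pool.

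Now fix $U$ and $H$, and condition on an outcome of $G[U\cup W]$ for which $U$ has a pool. If $V$ is sound and $H$ is not a vertex-minor of $G$, then the event in Lemma~\ref{lem:trial} occurs for each of the $\tau$ blocks. Under the conditioning, these events depend on disjoint sets of pairs and so are independent. We have $\tau\geq\delta n/(16k)$ and $d\geq Ck$, so they all occur with probability at most
\[e^{-\gamma d\tau/2}\leq e^{-\gamma\delta Cn/32}\leq e^{-3n}.\]
By~\eqref{eq:hyp} there are at most $2^n\cdot3^n$ choices of $U$ and $H$, and a union bound completes the proof.
\end{proof}

\subsection{Soundness}\label{subsec:sound}

The first lemma is a version of the usual distance estimate for low-density parity-check codes~\cite{gallager}.

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
It is enough to show that, with probability tending to $1$, for every $z$ with $1\leq\abs z\leq\gamma n$ there are more than $k$ vertices $w\in W^*\setminus\supp z$ with $(Az)(w)=1$. Indeed, for any $U$ one of these vertices then lies in $W_0$.

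Fix $z$ of weight $x$, where $1\leq x\leq\gamma n$. There are at least $\alpha n/2$ vertices $w\in W^*\setminus\supp z$. The values $(Az)(w)$ at these vertices are independent, and each equals $1$ with probability at least
\[\frac{1-(1-2p)^x}2\geq\frac{\min\{px,1\}}3.\]
The expected number of ones is therefore at least $\frac\alpha6\min\{xd,n\}$, which is at least $2k$. By Chernoff's bound, there are at most $k$ ones with probability at most $\exp(-\frac\alpha{48}\min\{xd,n\})$. Summing over $z$, we find that the failure probability is at most
\[\sum_{x\geq1}n^xe^{-\alpha xd/48}+2^{h(\gamma)n}e^{-\alpha n/48}.\]
This tends to $0$ by~\eqref{eq:constants} and~\eqref{eq:hyp}.
\end{proof}

\subsection{Finding a pool}\label{subsec:pool}

Both properties of a pool follow from one first moment estimate. Counting heavy subspaces in this way is in the spirit of Wood's moment computations for random symmetric matrices~\cite{wood}, although a much cruder bound suffices here.

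\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Fix $U$.

\begin{claim}\label{claim:first}
Let $t,t'$ be patterns on $W$, possibly equal, and let $1\leq j\leq k$. The expected number of heavy $j$-dimensional subspaces of $K(t)\cap K(t')$ is at most $2\cdot2^{j(k+\alpha n-\abs{\Delta(t,t')})}$.
\end{claim}
\begin{proof}
Write $\Delta=\Delta(t,t')$ and $\Gamma=\Gamma(t,t')$. By Observation~\ref{obs:common}, we need only consider subspaces supported in $U\cup\Gamma$, and there are at most $2^{j(k+\abs\Gamma)}$ of these of dimension $j$. Fix a heavy one, $Z$.

There is a set $B\subseteq U\cup\Gamma$ with $\abs B\leq\alpha n$ on which every non-zero $z\in Z$ has weight at least $\alpha\gamma n/4$. To see this, put each vertex of $U\cup\Gamma$ into $B$ independently with probability $\alpha/2$. The size condition fails with probability at most $1/2$ by Markov's inequality. The weight condition fails with probability at most $2^ke^{-\alpha\gamma n/16}<1/2$ by Chernoff's bound.

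Let $T=(\Gamma\cup\Delta)\setminus B$, and condition on the adjacency of all pairs other than those between $B$ and $T$. If $Z\subseteq K(t)\cap K(t')$, then for each $w\in T$ the functional $z\mapsto(Az)(w)$ on $Z$ is prescribed: it is $z\mapsto t(w)z(w)$ if $w\in\Gamma$, and it is zero if $w\in\Delta$. Under the conditioning, this requirement depends only on the pairs between $w$ and $B$. So the requirements for different $w$ are independent. By Lemma~\ref{lem:vector}(i), applied to the restriction of $Z$ to $B$, each holds with probability at most $2^{-j}(1+2^ke^{-\alpha\gamma d/2})$. By~\eqref{eq:hyp} we have $(1+2^ke^{-\alpha\gamma d/2})^n\leq2$, and so
\[\bP\big(Z\subseteq K(t)\cap K(t')\big)\leq2\cdot2^{-j\abs T}\leq2\cdot2^{-j(\abs\Gamma+\abs\Delta-\alpha n)}.\]
Summing over $Z$ proves the claim.
\end{proof}

There are at most $2^{\alpha n}$ cores, and $3^m$ patterns on $W$ with each core. Let $X_1$ be the sum, over all of these patterns $t$, of the number of heavy vectors in $K(t)$. Let $X_2$ be the sum, over all far pairs $(t,t')$ with a common core and all $1\leq j\leq k$, of $2^{\ell j}$ times the number of heavy $j$-dimensional subspaces of $K(t)\cap K(t')$. Since $\ell+k=O(\sqrt n)$, Claim~\ref{claim:first} gives
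\[\bE X_1\leq3^m2^{2\alpha n+k+1}\qquad\text{and}\qquad\bE X_2\leq2^{\alpha n}9^m\sum_{j\geq1}2\cdot2^{j(\ell+k+\alpha n-\delta n)}\leq9^m2^{(3\alpha-\delta)n}.\]
By Markov's inequality, with probability at least $1-2^{-\alpha n/2}$ we have
\begin{equation}\label{eq:markov}
X_1\leq3^m2^{3\alpha n}\qquad\text{and}\qquad X_2\leq9^m2^{(4\alpha-\delta)n}.
\end{equation}
Suppose that~\eqref{eq:markov} holds and that $U\cup W$ is sound. We show that $U$ has a pool.

Starting from the empty pattern and applying Lemma~\ref{lem:extend} repeatedly, we obtain a regular pattern $c\in\{0,1\}^{W_0}$. Let $\cP$ be the set of all regular patterns on $W$ with core $c$. By Observation~\ref{obs:heavy} and the bound on $X_1$, at least half of the $3^m$ patterns $t$ with core $c$ satisfy $\abs{K(t)}\leq2^{3\alpha n+1}+1$. For each such $t$, the matrix $M(t)$ has nullity at most $4\alpha n$.

The rows of $M(t)$ indexed by $W_0$ are independent, because $M(c)$ is invertible. Extend them to a basis of the row space, indexed by a set $P'$. As $M(t)$ is symmetric, its columns indexed by $P'$ span the column space, and so $M(t)[P']$ is invertible. Hence changing $t$ to $*$ on $P(t)\setminus P'$ produces a member of $\cP$, and this changes at most $4\alpha n$ values. It follows from~\eqref{eq:ball} that
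\begin{equation}\label{eq:poolsize}
\abs\cP\geq3^m2^{-\varphi(4\alpha)n-1}.
\end{equation}
Using $m\geq(1-3\delta)n$ together with~\eqref{eq:constants} and~\eqref{eq:hyp}, we obtain
\[\log\abs\cP-\binom k2\geq\Big(\frac\eps2-3\delta\Big)n\log3-\varphi(\delta)n-1\geq\big(\varphi(\delta)+\delta\big)n-1,\]
which gives (P1).

Finally, if $t,t'\in\cP$, then $K(t)\cap K(t')$ is heavy and has dimension at most $k$. So the sum in (P2) is at most $X_2$. By~\eqref{eq:markov},~\eqref{eq:poolsize}, and~\eqref{eq:constants},
\[X_2\leq2^{(4\alpha+2\varphi(4\alpha)-\delta)n+2}\abs\cP^2\leq2^{-\delta n/2}\abs\cP^2.\qedhere\]
\end{proof}

\subsection{Hitting the target}\label{subsec:trial}

It remains to prove Lemma~\ref{lem:trial}. We expose the vertices of the block one at a time, and each exposure adds an almost uniform rank-one matrix to $S(t)$ for every $t$ in the pool. For two patterns, these additions are almost independent as long as the two solution spaces meet trivially. The main task is therefore to follow the dimension of the intersection.

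\begin{proof}[Proof of Lemma~\ref{lem:trial}]
All probabilities below are conditional on the given outcome of $G[U\cup W]$. Fix a pool $\cP$, write $R=\{v_1,\dots,v_\ell\}$, and let $V_i=U\cup W\cup\{v_1,\dots,v_i\}$. In step $i$ we expose the pairs between $v_i$ and $V_{i-1}$. For $t\in\cP$, define $t_0=t$ and $t_i=(t_{i-1})^{v_i}$, and let $b_i(t)\in\F_2^U$ be the vector given by Lemma~\ref{lem:extend} in step $i$. Then
\begin{equation}\label{eq:sum}
S(t_\ell)=S(t)+\sum_{i=1}^\ell b_i(t)b_i(t)^\top.
\end{equation}

To avoid conditioning on soundness, we modify these vectors. If $V_{i-1}$ is sound, put $\tilde b_i(t)=b_i(t)$ for all $t\in\cP$. If it is not, let the vectors $\tilde b_i(t)$, for $t\in\cP$, be uniformly random, independently of each other and of everything else. Write $\tilde b(t)=(\tilde b_1(t),\dots,\tilde b_\ell(t))$, and set
\[\eta=2^{7k+5}e^{-\gamma d}.\]
By~\eqref{eq:hyp}, we have $\ell\eta\leq e^{-\gamma d/2}/100$.

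\begin{claim}\label{claim:single}
For every $t\in\cP$ and every sequence $\beta\in(\F_2^U)^\ell$,
\[(1-\eta)^\ell2^{-k\ell}\leq\bP\big(\tilde b(t)=\beta\big)\leq(1+\eta)^\ell2^{-k\ell}.\]
\end{claim}
\begin{proof}
Condition on the first $i-1$ steps. If $V_{i-1}$ is sound, then $K(t_{i-1})$ is heavy by Observation~\ref{obs:heavy}, and $b_i(t)$ lists the values of the functional $z\mapsto(Az)(v_i)$ on a basis of this space. By Lemma~\ref{lem:vector}(i), it takes each value with probability within $e^{-2\gamma d}\leq2^{-k}\eta$ of $2^{-k}$. If $V_{i-1}$ is not sound, then $\tilde b_i(t)$ is uniform. Multiplying over the steps proves the claim.
\end{proof}

\begin{claim}\label{claim:pair}
For every far pair $(t,t')\in\cP^2$ and all sequences $\beta,\beta'\in(\F_2^U)^\ell$,
\[\bP\big(\tilde b(t)=\beta\text{ and }\tilde b(t')=\beta'\big)\leq(1+\eta)^\ell\,2^{\ell f(t,t')}\,2^{-2k\ell}.\]
\end{claim}
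\begin{proof}
Write $f_i=f(t_i,t'_i)$, and say that step $i$ \emph{matches} if $\tilde b_i(t)=\beta_i$ and $\tilde b_i(t')=\beta'_i$. Fix $i$, condition on the first $i-1$ steps, and denote the resulting probability by $\bP_i$.

If $V_{i-1}$ is sound, then $K(t_{i-1})+K(t'_{i-1})$ is heavy and has dimension $2k-f_{i-1}$. The vectors $b_i(t)$ and $b_i(t')$ together determine the functional $z\mapsto(Az)(v_i)$ on this space. So Lemma~\ref{lem:vector}(i) gives
\begin{equation}\label{eq:match}
\bP_i(\text{step $i$ matches})\leq2^{f_{i-1}-2k}(1+\eta/2).
\end{equation}
This also holds if $V_{i-1}$ is not sound, as the probability is then $2^{-2k}$.

Next we bound the probability that the dimension rises. By Lemma~\ref{lem:extend}, the vectors of $K(t_i)\cap K(t'_i)$ that vanish at $v_i$ lie in $K(t_{i-1})\cap K(t'_{i-1})$. Hence $f_i\leq f_{i-1}+1$, and equality requires some $z\in K(t_i)\cap K(t'_i)$ with $z(v_i)=1$. Given such a $z$, let $y$ be obtained from it by setting the coordinate at $v_i$ to zero. Write $\Gamma=\Gamma(t_{i-1},t'_{i-1})$ and $\Delta=\Delta(t_{i-1},t'_{i-1})$. By Observation~\ref{obs:common}, applied to $t_i$ and $t'_i$, the vector $y$ is supported in $U\cup\Gamma$ and
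\[A_{wv_i}=\begin{cases}(Ay)(w)+t_{i-1}(w)y(w)&\text{if }w\in\Gamma,\\ (Ay)(w)&\text{if }w\in\Delta.\end{cases}\]
The right-hand side is a linear function of $y\in\F_2^{U\cup\Gamma}$, and this function is determined by the first $i-1$ steps. So the random vector $(A_{wv_i}:w\in\Gamma\cup\Delta)$ must lie in a fixed subspace of codimension at least $\abs\Delta-k$. Since $\Delta\supseteq\Delta(t,t')$, this codimension is at least $\delta n-k$. By Lemma~\ref{lem:vector}(ii),
\begin{equation}\label{eq:rise}
\bP_i(f_i>f_{i-1})\leq(1-p)^{\delta n-k}\leq2^ke^{-\delta d}\leq2^{-2k-\ell}\,\eta/2.
\end{equation}

Now let $\Phi_i=2^{(\ell-i)f_i}$ if the first $i$ steps all match, and let $\Phi_i=0$ otherwise. If $\Phi_{i-1}\neq0$, then by~\eqref{eq:match} and~\eqref{eq:rise} the conditional expectation of $\Phi_i$ is at most
\[2^{(\ell-i)f_{i-1}}\Big(\bP_i(\text{step $i$ matches})+2^\ell\,\bP_i(f_i>f_{i-1})\Big)\leq2^{-2k}(1+\eta)\Phi_{i-1}.\]
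If $\Phi_{i-1}=0$, then $\Phi_i=0$. It follows that $\bE\Phi_\ell\leq2^{-2k\ell}(1+\eta)^\ell\Phi_0$. As $\Phi_0=2^{\ell f(t,t')}$ and $\Phi_\ell$ is the indicator of the event in the claim, we are done.
\end{proof}

For $t\in\cP$, let $\cB_t$ be the set of sequences $\beta\in(\F_2^U)^\ell$ such that $S(t)+\sum_i\beta_i\beta_i^\top$ represents $H$, and let $q_t=2^{-k\ell}\abs{\cB_t}$. By Lemma~\ref{lem:walk} we have $q_t\geq2^{-\binom k2-1}$. Define
\[X=\sum_{t\in\cP}\frac{\mathbf 1\{\tilde b(t)\in\cB_t\}}{q_t}.\]
If $V_\ell$ is sound, then $\tilde b_i(t)=b_i(t)$ for all $i$ and $t$. If in addition $X>0$, then by~\eqref{eq:sum} and Lemma~\ref{lem:minor} the graph $H$ is a vertex-minor of $G[V_\ell]$. So it suffices to show that $\bP(X=0)\leq e^{-\gamma d/2}$.

Claim~\ref{claim:single} gives $\bE X\geq(1-\eta)^\ell\abs\cP$. We bound $\bE X^2$ by summing over ordered pairs $(t,t')\in\cP^2$. By Claim~\ref{claim:single}, a near pair contributes at most
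\[\frac{\bP(\tilde b(t)\in\cB_t)}{q_tq_{t'}}\leq(1+\eta)^\ell2^{\binom k2+1}.\]
There are at most $2^{\varphi(\delta)n}\abs\cP$ near pairs by~\eqref{eq:ball}, so by (P1) their total contribution is at most $(1+\eta)^\ell2^{-\delta n/2}\abs\cP^2$. By Claim~\ref{claim:pair}, a far pair contributes at most $(1+\eta)^\ell2^{\ell f(t,t')}$, so by (P2) their total contribution is at most $(1+\eta)^\ell(1+2^{-\delta n/2})\abs\cP^2$. Therefore
\[\frac{\bE X^2}{(\bE X)^2}\leq\frac{(1+\eta)^\ell}{(1-\eta)^{2\ell}}\big(1+2\cdot2^{-\delta n/2}\big)\leq\exp\big(5\ell\eta+2\cdot2^{-\delta n/2}\big).\]
Both $\ell\eta$ and $2^{-\delta n/2}\leq2^{-\delta d}$ are at most $e^{-\gamma d/2}/100$. So the right-hand side is at most $1+e^{-\gamma d/2}$, and Chebyshev's inequality gives $\bP(X=0)\leq e^{-\gamma d/2}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The counting bound~\eqref{eq:counting} is asymptotically sharp, and almost all graphs attain it. Indeed, so does any graph after a random change of $O(\sqrt n)$ pairs at each vertex, up to a factor arbitrarily close to $1$. For $G(n,p)$, the number of vertices and the vertex degrees account for the order of magnitude of $\univ(G)$ at all densities covered by Theorem~\ref{thm:random}.

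\subsection{Open problems}\label{subsec:open}

Our error terms are surely not optimal, since the blocks occupy a linear number of vertices.

\begin{question}
Is $n_k=k^2/(2\log3)+O(k)$? Is $\univ(G(n,1/2))$ concentrated on a bounded number of values?
\end{question}

The two upper bounds in Theorem~\ref{thm:random} have the same order when $p=\Theta(1/\sqrt n)$, and it would be interesting to know how they interact.

\begin{question}
For fixed $c>0$, does $\univ(G(n,c/\sqrt n))/\sqrt n$ converge in probability? Is the limit equal to $\sqrt{2\log3}$ for all sufficiently large $c$?
\end{question}

Our proof is probabilistic, and it gives no efficient way of finding the operations that produce a given target.

\begin{problem}
Construct $k$-universal graphs on $O(k^2)$ vertices explicitly.
\end{problem}

Finally, the following Ramsey-type conjecture remains open.

\begin{conjecture}[\cite{ascoli}]\label{conj:ramsey}
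There is a constant $c>0$ such that every $n$-vertex graph has an edgeless vertex-minor with $\Omega(n^c)$ vertices.
\end{conjecture}

It is shown in~\cite{ascoli} that the largest edgeless vertex-minor of $G(n,1/2)$ has at most $(1+o(1))\sqrt{2n\log3}$ vertices with high probability, and Theorem~\ref{thm:random} shows that this is tight. By Corollary~\ref{cor:perturb}, every graph satisfies the conclusion of Conjecture~\ref{conj:ramsey} with $c=1/2$ after $O(n^{3/2})$ changes. Our argument relies on fresh randomness at each vertex of a block, and it says nothing about the unperturbed graph.

\end{document}
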